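\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\res}{\mathrm{Res}}
\newcommand{\trdeg}{\mathrm{trdeg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title{Differential resultant formulas by matchings\\ and transcendence degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rueda's differential resultant formulas, for a super essential system of $n$
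ordinary Laurent differential polynomials in $n-1$ differential variables, rest
on two theorems. The first says that differentiating as prescribed by the Jacobi
numbers gives $L$ polynomials in exactly $L-1$ algebraic variables. The second
says that, for a generic system and under a codimension one hypothesis, the
specialized Sylvester style determinants are multiples of the sparse differential
resultant of Li, Yuan and Gao. We give short proofs of both, by one exchange of
matchings and one count of transcendence degrees respectively. The second proof
needs fewer hypotheses than the original, and it avoids a lemma of the original
which can fail. It also yields the mixed volume degree bounds with no assumption
on the specialization.
\end{abstract}

\section{Introduction}

A natural way to eliminate differential variables from a system is to
differentiate the equations, regard all derivatives as algebraic unknowns, and
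take an algebraic resultant. For example, from
\begin{equation}\label{eq-example}
F_1=a_0u+a_1uu',\qquad F_2=b_0+b_1u''
\end{equation}
one obtains five polynomials $F_1,F_1',F_1'',F_2,F_2'$ in the four unknowns
$u,u',u'',u'''$. Two questions arise in general. Can the derivatives be chosen so
that there is exactly one more polynomial than there are unknowns? And how is the
algebraic resultant related to the differential elimination ideal, given that the
coefficients of the derivatives are far from independent?

Carr\`a-Ferro \cite{CF} followed this approach with Macaulay's resultant, which
often vanishes on such systems. Li, Yuan and Gao \cite{LYG} defined the sparse
differential resultant $R$ of a generic system, and bounded its degree by mixed
volumes in the dense case. Rueda treated linear systems in \cite{R13}. In
\cite{R} she treated the general case, using the matrices of \cite{CE}, \cite{DA}
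for the sparse algebraic resultant. Her answers to the two questions are Theorems
3.7 and 6.11 of \cite{R}, and our purpose is to prove both more simply. All
references to \cite{R} concern its arXiv version. We know of no later proof of
either theorem.

The proof of Theorem 3.7 in \cite{R} combines a rank argument, a nested case
analysis and an identity quoted from \cite{LYG}. Here the derivatives of each
variable are supplied by just two of the polynomials. One exchange of matchings
shows this, and proves the quoted identity at the same time.

The proof of Theorem 6.11 in \cite{R} uses a specialization algorithm, the
primality of its intermediate ideals, and a comparison of algebraic and
differential elimination ideals at the orders of $R$. The comparison requires the
algebraic ideal to have codimension one (\cite{R}, Lemma 6.5(2)). The argument
given there shows only that the codimension is at most one, and for
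\eqref{eq-example} the ideal is zero (Example \ref{ex-zero}). We proceed
differently. We specialize the equations up to the orders of $R$, leave the
others generic, and show that these impose no further condition. Apart from
elementary algebra, the only input is the defining property of $R$.

Section \ref{sec-notation} fixes the notation, and Section \ref{sec-count} proves
the first theorem. Section \ref{sec-generic} contains two lemmas on generic
algebraic systems, from which the second theorem is derived in Section
\ref{sec-special}. Order and degree bounds are deduced in Section
\ref{sec-bounds}. The sources of the individual ideas are given where they are
used.

\section{Differential systems and their resultants}\label{sec-notation}

Let $\cD$ be an ordinary differential domain of characteristic zero, with
derivation $\partial$. Let $U=\{u_1,\ldots,u_{n-1}\}$, $n\geq2$, be differential
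indeterminates, and put $u_{j,k}=\partial^ku_j$ for $k\in\bbN=\{0,1,\ldots\}$. The
ring of Laurent polynomials over $\cD$ in all the $u_{j,k}$ is written
$\cD\{U^\pm\}$. For $f$ in this ring, $\fS_j(f)$ is the set of $k$ such that
$u_{j,k}$ occurs in $f$. Partial derivatives are written as subscripts, and all
intervals are intervals of integers.

Given $\cP=\{f_1,\ldots,f_n\}\subset\cD\{U^\pm\}$, put $o_{i,j}=\max\fS_j(f_i)$,
with $\max\emptyset=-\infty$. A {\sf diagonal omitting $i$} is a bijection
$\mu:[1,n]\setminus\{i\}\to[1,n-1]$, and its {\sf weight} is $\sum_so_{s,\mu(s)}$.
The {\sf Jacobi number} $J_i$ is the largest such weight, and $\cP$ is
{\sf super essential} if every $J_i\geq0$. In that case define
\begin{gather*}
\gamma_j=\min\bigcup_i\fS_j(f_i),\qquad \gamma=\sum_j\gamma_j,\qquad
m_j=\max_i\,(o_{i,j}+J_i),\\
\ps(\cP)=\{\partial^kf_i\mid i\in[1,n],\ k\in[0,J_i-\gamma]\},\qquad
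L=\sum_i(J_i-\gamma+1).
\end{gather*}
(The definition of $m_j$ printed in \cite{R} has an extra term $-\gamma$. The
proofs there use the value above.)

A {\sf generic system} $\fP=\{F_1,\ldots,F_n\}$ has the form
\[
F_i=\sum_{h=0}^{h_i}a_{i,h}T_{i,h},
\]
where $T_{i,0},\ldots,T_{i,h_i}$ are distinct Laurent monomials in the $u_{j,k}$,
and the $a_{i,h}$ are differential indeterminates over $\bbQ$. Put
$A_i=\{a_{i,0},\ldots,a_{i,h_i}\}$ and $\fD=\bbQ\{A_1,\ldots,A_n\}$, and let
$[\fP]$ be the differential ideal generated by $\fP$ in $\fD\{U^\pm\}$. The system
is {\sf Laurent differentially essential} if the prime ideal $[\fP]\cap\fD$ has
differential codimension one. This ideal is then the general component of an
irreducible $R\in\fD$, the {\sf sparse differential resultant} (\cite{LYG},
Section 3; see also \cite{Kol}, Chapter IV, \S6). This means that, for any ranking,
\begin{equation}\label{eq-R}
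H\in[\fP]\cap\fD\iff\mbox{the differential remainder of $H$ by $R$ is zero.}
\end{equation}
We put $\omega_i=\ord(R,A_i)\in\bbN\cup\{-\infty\}$ and
$\omega=(\omega_1,\ldots,\omega_n)$.

\section{The algebraic variables of $\ps(\cP)$}\label{sec-count}

In this section $\cP$ is super essential. The first lemma is a known form of the
tropical Cramer rule (see \cite{RST}, Section 5, and \cite{AGG}, Section 8), and
it is equivalent to \cite{LYG}, Lemma 5.6. We prove it by the classical device of
coloring alternating paths.

\begin{lem}\label{lem-exchange}
Let $\mu$ be a diagonal omitting $p$, of weight $J_p$. If $\mu(s)=j$, then
$o_{s,j}+J_s=m_j$.
\end{lem}
\begin{proof}
Choose $i$ with $o_{i,j}+J_i=m_j$, and a diagonal $\nu$ omitting $i$ of weight
$J_i$. View diagonals as sets of edges between rows and columns. Form the
bipartite multigraph whose edges are those of $\mu$ other than $(s,j)$, those of
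$\nu$, and $(i,j)$. Its total weight is $J_p-o_{s,j}+m_j$.

Rows $p$ and $s$ have degree one, and all other vertices have degree two. So the
graph is a disjoint union of even cycles and a path of even length from $p$ to
$s$. Color the edges of each component alternately with two colors. The end edges
of the path get different colors, so one color class is a diagonal omitting $p$
and the other is a diagonal omitting $s$. Hence $J_p-o_{s,j}+m_j\leq J_p+J_s$,
that is, $m_j\leq o_{s,j}+J_s$. The reverse inequality holds by definition.
\end{proof}

The second lemma is an iterated form of \cite{R}, Lemma 3.6.

\begin{lem}\label{lem-shift}
If $k\in\fS_j(f)$, then $[k,k+r]\subseteq\bigcup_{h=0}^r\fS_j(\partial^hf)$ for
all $r\in\bbN$.
\end{lem}
\begin{proof}
The identity $(\partial f)_{u_{j,k+1}}=\partial(f_{u_{j,k+1}})+f_{u_{j,k}}$ shows
that $u_{j,k+1}$ occurs in $f$ or in $\partial f$. Now use induction on $r$.
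\end{proof}

\begin{thm}[\cite{R}, Theorem 3.7]\label{thm-count}
If $\cP$ is super essential, then
\[
\bigcup_{f\in\ps(\cP)}\fS_j(f)=[\gamma_j,m_j-\gamma],\qquad j=1,\ldots,n-1,
\]
and the $L$ polynomials of $\ps(\cP)$ involve exactly $L-1$ algebraic variables.
\end{thm}
\begin{proof}
For each $p$, fix a diagonal $\mu_p$ omitting $p$ of weight $J_p$. Then
\begin{equation}\label{eq-sum}
J_p-\gamma=\sum_{s\neq p}(o_{s,\mu_p(s)}-\gamma_{\mu_p(s)})
\end{equation}
is a sum of nonnegative terms.

The union is contained in the interval, because
$\fS_j(\partial^kf_i)\subseteq[\gamma_j,o_{i,j}+k]$. Conversely, choose $p$ with
$\gamma_j\in\fS_j(f_p)$, and let $s=\mu_p^{-1}(j)$. By Lemma \ref{lem-shift},
applied to $f_p$ and to $f_s$, the union contains
\[
[\gamma_j,\ \gamma_j+J_p-\gamma]\quad\mbox{and}\quad
[o_{s,j},\ o_{s,j}+J_s-\gamma].
\]
The first interval reaches $o_{s,j}$, by \eqref{eq-sum}. The second ends at
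$m_j-\gamma$, by Lemma \ref{lem-exchange}. This proves the equality.

Finally, summing Lemma \ref{lem-exchange} over $s\neq p$ gives
$\sum_jm_j=\sum_iJ_i$. So the number of variables is
$\sum_j(m_j-\gamma-\gamma_j+1)=\sum_iJ_i-n\gamma+n-1=L-1$.
\end{proof}

\section{Generic algebraic systems associated to $\fP$}\label{sec-generic}

Let $\fP$ be a generic system. For a pair $l=(i,k)$, Leibniz's rule gives
\begin{equation}\label{eq-leibniz}
\frac{\partial^kF_i}{T_{i,0}}
=\sum_{h=0}^{h_i}\sum_{r=0}^k\binom kr\,\partial^{k-r}a_{i,h}\,
\frac{\partial^rT_{i,h}}{T_{i,0}}
=\sum_{w\in W_l}\theta_{l,w}\,w,
\end{equation}
where $W_l$ is the set of Laurent monomials that occur. Each $\theta_{l,w}$ is a
linear form in the derivatives of $A_i$ of order at most $k$. The
$\partial^{k-r}a_{i,h}$ are distinct indeterminates, so nothing cancels between
the summands. Thus $W_l$ consists of all monomials of all the
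$\partial^rT_{i,h}/T_{i,0}$ with $r\leq k$, and
\begin{equation}\label{eq-nested}
1\in W_{(i,0)}\subseteq W_{(i,1)}\subseteq W_{(i,2)}\subseteq\cdots.
\end{equation}

Take new algebraic indeterminates $C_l=\{c_{l,w}\mid w\in W_l\}$ and put
\begin{equation}\label{eq-epsilon}
P_l=\sum_{w\in W_l}c_{l,w}\,w=c_{l,1}-\epsilon_l,\qquad
\epsilon_l=-\sum_{w\in W_l\setminus\{1\}}c_{l,w}\,w.
\end{equation}
We write $G\mapsto G^*$ for the substitution of $\epsilon_l$ for $c_{l,1}$, for all
$l$. For a set $B$ of pairs, $W_B$ and $C_B$ are the unions of the $W_l$ and of the
$C_l$ over $l\in B$, and $\overline C_B$ is $C_B$ without the $c_{l,1}$.

For $\tau\in(\bbN\cup\{-\infty\})^n$, let
$\Lambda(\tau)=\{(i,k)\mid0\leq k\leq\tau_i\}$ and let $|\tau|$ be its
cardinality. Abbreviate $C_{\Lambda(\tau)}$ to $C_\tau$, and define
\[
\cS_\tau=\{P_l\mid l\in\Lambda(\tau)\},\qquad
\cI_\tau=(\cS_\tau)\cap\bbQ[C_\tau],
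\]
where the ideal $(\cS_\tau)$ is generated in the ring of Laurent polynomials in the
$u_{j,k}$ over $\bbQ[C_\tau]$. This is the system $\cS_\tau$ of \cite{R}, up to
renaming the variables and dividing by the units $T_{i,0}$. Neither operation
changes $\cI_\tau$.

\begin{lem}\label{lem-codim}
We have $\cI_\tau=\{Q\in\bbQ[C_\tau]\mid Q^*=0\}$. If this prime ideal has
codimension one, then $\trdeg(\bbQ(W_B)/\bbQ)\geq|B|-1$ for every
$B\subseteq\Lambda(\tau)$.
\end{lem}
\begin{proof}
The first claim holds because $P_l=c_{l,1}-\epsilon_l$. Codimension one therefore
means that the $\epsilon_l$, $l\in\Lambda(\tau)$, have transcendence degree
$|\tau|-1$ over $\bbQ(\overline C_\tau)$. Those with $l\in B$ then have
transcendence degree at least $|B|-1$, and they lie in
$\bbQ(\overline C_\tau)(W_B)$.
\end{proof}

The next lemma is a field theoretic version of a known solvability criterion for
generic systems (see \cite{St} for monomials and \cite{Mo} for linear series). Its
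proof is the classical recovery of a common root from the partial derivatives of a
resultant, as in \cite{GKZ}.

\begin{lem}\label{lem-independent}
Let $K\subseteq\cE$ be fields of characteristic zero, and let $B$ be finite.
Suppose that the sets $W_l$, $l\in B$, lie in $\cE$, that the elements of $C_B$ are
algebraically independent over $\cE$, and that
\[
\trdeg(K(W_{B'})/K)\geq|B'|\quad\mbox{for all }B'\subseteq B.
\]
If $G\in K[C_B]$ and $G^*=0$, then $G=0$.
\end{lem}
\begin{proof}
Otherwise take a nonzero $G$ of least degree with $G^*=0$. Let $B'$ be the set of
$l$ such that $c_{l,1}$ occurs in $G$. The relation $G^*=0$ shows that $B'$ is
nonempty, and that the field
\[
K'=K(\overline C_B)(\epsilon_l\mid l\in B')
\]
has transcendence degree less than $|B'|$ over $K(\overline C_B)$.

Let $l\in B'$ and $w\in W_l\setminus\{1\}$. Differentiating the identity $G^*=0$ in
$\cE[\overline C_B]$ with respect to $c_{l,w}$ gives
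\[
(G_{c_{l,w}})^*=w\,(G_{c_{l,1}})^*.
\]
Both starred terms lie in $K'$, and $(G_{c_{l,1}})^*\neq0$ by the minimality of
$G$. Hence $W_{B'}\subseteq K'$. But $W_{B'}$ has transcendence degree at least
$|B'|$ over $K$, and so also over $K(\overline C_B)$. This is a contradiction.
\end{proof}

\section{Specialization and divisibility}\label{sec-special}

From now on $\fP$ is Laurent differentially essential. The {\sf differential
specialization} $\Xi$ is the ring homomorphism with $\Xi(c_{l,w})=\theta_{l,w}$.

We use the generic zero of \cite{LYG}. Let $\cF$ be the differential field
generated over $\bbQ$ by the $a_{i,h}$ with $h\geq1$, and let
$\cE=\cF\langle U\rangle$. Let $\varphi:\fD\{U^\pm\}\to\cE$ be the differential
homomorphism that fixes these $a_{i,h}$ and $U$, and sends $a_{i,0}$ to
\[
\zeta_i=-\sum_{h\geq1}a_{i,h}T_{i,h}/T_{i,0}.
\]
Its kernel is $[\fP]$, because $F_i/T_{i,0}=a_{i,0}-\zeta_i$. Write
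$\zeta_{(i,k)}=\partial^k\zeta_i$. Applying $\varphi$ to \eqref{eq-leibniz}
expresses $\zeta_{(i,k)}$ in terms of $\cF$, $W_{(i,k)}$ and the $\zeta_{(i,r)}$
with $r<k$. By induction and \eqref{eq-nested},
\begin{equation}\label{eq-zeta}
\zeta_{(i,r)}\in\cF(W_{(i,k)})\quad\mbox{for }r\leq k.
\end{equation}
Let $A^{[\sigma]}$ be the set of all $\partial^ka_{i,h}$ with
$(i,k)\in\Lambda(\sigma)$. Vectors are compared componentwise.

\begin{lem}\label{lem-R}
Suppose that $\sigma\geq\omega$, and that $\sigma_i=\omega_i\geq0$ for some $i$.
Then the kernel of $\varphi$ on $\bbQ[A^{[\sigma]}]$ is generated by $R$, and the
$\zeta_l$, $l\in\Lambda(\sigma)$, have transcendence degree $|\sigma|-1$ over
$\cF$. In particular this holds for $\sigma=\omega$.
\end{lem}
\begin{proof}
Choose $a\in A_i$ with $\ord(R,a)=\omega_i$, and an elimination ranking in which
$a$ is greatest. The leader of $R$ is $\partial^{\omega_i}a$. An element $H$ of the
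kernel contains no proper derivative of this leader, so its differential remainder
is its ordinary pseudo remainder. By \eqref{eq-R}, $R$ divides $I^eH$ for some
$e$, where $I$ is the initial of $R$. Since $R$ is irreducible and does not divide
$I$, it divides $H$.

The kernel thus has codimension one. So the $\zeta_l$ have transcendence degree
$|\sigma|-1$ over $\bbQ(A^{[\sigma]}\cap\cF)$. The remaining generators of $\cF$ are
indeterminates that do not occur in these $\zeta_l$, so the degree over $\cF$ is
the same.
\end{proof}

\begin{lem}\label{lem-key}
Suppose that $\cI_\tau$ has codimension one, and put
\[
B=\Lambda(\tau)\setminus\Lambda(\omega),\qquad
K=\cF(\zeta_l\mid l\in\Lambda(\omega)).
\]
Then $\trdeg(K(W_{B'})/K)\geq|B'|$ for all $B'\subseteq B$.
\end{lem}
\begin{proof}
Let $\sigma$ be the least vector with
$\Lambda(\sigma)\supseteq\Lambda(\omega)\cup B'$. Then $|\sigma|\geq|\omega|+|B'|$,
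and $\trdeg(K/\cF)=|\omega|-1$ by Lemma \ref{lem-R}. So it is enough to prove
\[
\trdeg(K(W_{B'})/\cF)\geq|\sigma|-1.
\]
For each $i$, either $\sigma_i=\omega_i$ or $(i,\sigma_i)\in B'$. By
\eqref{eq-zeta}, $K(W_{B'})$ therefore contains $\zeta_l$ for all
$l\in\Lambda(\sigma)$. If $\sigma_i=\omega_i\geq0$ for some $i$, the inequality
follows from Lemma \ref{lem-R}.

Otherwise $(i,\sigma_i)\in B'$ whenever $\sigma_i\geq0$. Then
$\Lambda(\sigma)\subseteq\Lambda(\tau)$, and $W_{\Lambda(\sigma)}=W_{B'}$ by
\eqref{eq-nested}. The inequality now follows from Lemma \ref{lem-codim}, because
monomials in the $u_{j,k}$ have the same transcendence degree over $\cF$ as over
$\bbQ$.
\end{proof}

\begin{thm}\label{thm-divides}
Let $\fP$ be Laurent differentially essential, and suppose that $\cI_\tau$ has
codimension one. Then $R$ divides $\Xi(Q)$ in $\fD$ for every $Q\in\cI_\tau$.
\end{thm}
\begin{proof}
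Let $B$ and $K$ be as in Lemma \ref{lem-key}. In $Q$, replace $c_{l,w}$ by
$\theta_{l,w}$ only for $l\in\Lambda(\omega)$. The result has the form
\[
\sum_mH_m\,m,\qquad H_m\in\bbQ[A^{[\omega]}],
\]
where $m$ runs over distinct monomials in $C_B$. Put
$G=\sum_m\varphi(H_m)\,m\in K[C_B]$.

The element $G^*$ is the image of $Q$ under the substitution
\[
c_{l,w}\mapsto\varphi(\theta_{l,w})\quad(l\in\Lambda(\omega)),\qquad
c_{l,1}\mapsto\epsilon_l\quad(l\in B).
\]
This substitution annihilates $P_l$ for $l\in\Lambda(\omega)$, by
\eqref{eq-leibniz}, and for $l\in B$, by \eqref{eq-epsilon}. As $Q\in(\cS_\tau)$,
we get $G^*=0$. Lemmas \ref{lem-key} and \ref{lem-independent} give $G=0$, so every
$\varphi(H_m)$ is zero. By Lemma \ref{lem-R}, $R$ divides every $H_m$, and hence it
divides $\Xi(Q)=\sum_mH_m\,\Xi(m)$.
\end{proof}

To recover the statements of \cite{R}, let $\fP$ also be super essential. Put
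$\rho=(J_1-\gamma,\ldots,J_n-\gamma)$ and $\cS=\cS_\rho$, the generic algebraic
system with the supports of $\ps(\fP)$. The {\sf sparse resultant} $\res(\cS)$ is
the generator of $\cI_\rho$ if this ideal has codimension one, and is trivial
otherwise. For $Q\in\bbQ[C_\rho]$, let $\tau^Q$ be the least $\tau$ with
$Q\in\bbQ[C_\tau]$.

\begin{cor}[\cite{R}, Theorem 6.11 and Corollaries 6.12, 6.13]\label{cor-rueda}
Let $\fP$ be Laurent differentially essential and super essential.
\begin{enumerate}
\item Let $D\neq0$ be the determinant of a Sylvester style matrix of $\cS$, and let
$Q\in\cI_\rho$ be an irreducible factor of $D$. If $\cI_{\tau^Q}$ has codimension
one, then $\Xi(Q)$ and $\Xi(D)$ are multiples of $R$ in $\fD$.
\item If $\res(\cS)$ is nontrivial, then $\Xi(\res(\cS))$ is a multiple of $R$ in
$\fD$.
\end{enumerate}
\end{cor}
\begin{proof}
In (1), Lemma \ref{lem-codim} gives $Q^*=0$ and hence $Q\in\cI_{\tau^Q}$. Apply
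Theorem \ref{thm-divides} with $\tau=\tau^Q$, and note that $\Xi(Q)$ divides
$\Xi(D)$. For (2), take $\tau=\rho$.
\end{proof}

The following example shows that the argument cannot be routed through
$\cI_\omega$.

\begin{ex}\label{ex-zero}
The system \eqref{eq-example} is super essential, with $\rho=(2,1)$. Substituting
$u'=-a_0/a_1$ in $F_2$ gives
\[
R=a_1^2b_0-(a_0'a_1-a_0a_1')b_1,\qquad\omega=(1,0).
\]
With $g=a_0+a_1u'$ and $z=1/u$, the polynomials \eqref{eq-leibniz} are
\[
g,\qquad g'+zu'g,\qquad g''+z(2u'g'+u''g),\qquad F_2,\qquad F_2'.
\]
The generic equations $P_{(1,0)}$, $P_{(2,0)}$, $P_{(1,1)}$, $P_{(2,1)}$ can be
solved in turn for nonzero values of $u'$, $u''$, $z$, $u'''$. The first three form
$\cS_\omega$. Thus $\cI_\omega=0$, contrary to \cite{R}, Lemma 6.5(2), while
$\cI_\rho$ has codimension one.

Moreover $\Xi(\res(\cS))\neq0$. Indeed, once $u'$ and $u''$ have been eliminated,
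$P_{(1,1)}$, $P_{(1,2)}$, $P_{(2,1)}$ are linear in $1,z,u'''$, and the numerator of
their determinant lies in $\cI_\rho$. Under $\Xi$ we have $g=0$ and
$g'=-R/(a_1b_1)$, so the determinant becomes
\[
\det\begin{pmatrix}g'&0&0\\ \ast&2u'g'&a_1\\ \ast&0&b_1\end{pmatrix}
=-\frac{2a_0R^2}{a_1^3b_1}\neq0.
\]
\end{ex}

\section{Bounds for the order and the degree}\label{sec-bounds}

If $\Xi(Q)\neq0$, Theorem \ref{thm-divides} bounds the order and the degree of $R$
at once. The case $\Xi(Q)=0$ is handled by taking the lowest term of a
perturbation, an idea due to Canny \cite{Ca}. Below, $\deg(R,A_i)$ is the total
degree of $R$ in $A_i$ and its derivatives.

\begin{thm}\label{thm-bounds}
Let $\fP$ be Laurent differentially essential, and suppose that $\cI_\tau=(Q)$ has
codimension one. Then $\omega\leq\tau$ and
\[
\deg(R,A_i)\leq\sum_{k=0}^{\omega_i}\deg(Q,C_{(i,k)}),\qquad i=1,\ldots,n.
\]
\end{thm}
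\begin{proof}
Let $\Gamma=\Lambda(\tau)\cap\Lambda(\omega)$, and let $B$ be as before. Take new
indeterminates $t$ and $e=(e_{l,w})$. In $Q$, replace $c_{l,w}$ by
$\theta_{l,w}+te_{l,w}$ for $l\in\Gamma$. The result is nonzero, since at $t=1$ this
is a translation of variables. Write it as $t^s(Q_0+tQ_1+\cdots)$, with $Q_0\neq0$
and all $Q_r\in\bbQ[A^{[\omega]}][e,C_B]$.

By \eqref{eq-leibniz}, the equations $\sum_w(\theta_{l,w}+te_{l,w})w=0$,
$l\in\Gamma$, form a unitriangular linear system in the unknowns
$\partial^ka_{i,0}$, $(i,k)\in\Gamma$. Its solution lies in $\cE[e,t]$ and equals
$(\zeta_l)_{l\in\Gamma}$ at $t=0$. Substitute this solution, together with
$c_{l,1}\mapsto\epsilon_l$ for $l\in B$. Since $Q\in(\cS_\tau)$, this annihilates
$Q_0+tQ_1+\cdots$. Setting $t=0$ gives $\varphi(Q_0)^*=0$.

Now apply Lemmas \ref{lem-key}, \ref{lem-independent} and \ref{lem-R} to the
coefficient of each monomial in $e$, as in the proof of Theorem \ref{thm-divides}.
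They show that $R$ divides every coefficient of $Q_0$ as a polynomial in $e$ and
$C_B$. Let $H$ be a nonzero one. It involves only derivatives $\partial^ka_{i,h}$
with $(i,k)\in\Gamma$, so $\omega\leq\tau$. Each $\theta_{(i,k),w}$ is a linear form
in the derivatives of $A_i$, so $\deg(H,A_i)$ is at most the stated sum.
\end{proof}

For super essential $\fP$, the system $\cS$ is {\sf algebraically essential} if the
exponent vectors of $W_B$ have rank at least $|B|$ for all proper subsets $B$ of
$\Lambda(\rho)$, and rank $L-1$ for $B=\Lambda(\rho)$. In that case $\res(\cS)$ is
nontrivial \cite{St}. Its degree in $C_l$ is the mixed volume $MV_{-l}(\cS)$ of the
Newton polytopes of the other $L-1$ polynomials, normalized with respect to the
lattice generated by all the exponent vectors \cite{PS}. Taking $\tau=\rho$ in
Theorem \ref{thm-bounds} gives the following.

\begin{cor}
If $\fP$ is Laurent differentially essential and super essential, and $\cS$ is
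algebraically essential, then $\omega_i\leq J_i-\gamma$ and
\[
\deg(R,A_i)\leq\sum_{k=0}^{\omega_i}MV_{-(i,k)}(\cS),\qquad i=1,\ldots,n.
\]
\end{cor}

This contains the mixed volume bounds of \cite{R}, Theorems 6.18 and 6.20. Those
assume in addition that $\Xi(\res(\cS))\neq0$, or a codimension condition on the
output of the specialization algorithm.

\section{Conclusions}

Each of the two theorems behind the formulas of \cite{R} comes from one
observation.
\begin{enumerate}
\item In a diagonal of maximal weight, the polynomial matched with $u_j$ reaches
the highest derivative of $u_j$ in $\ps(\cP)$. Hence two polynomials supply all the
derivatives of $u_j$.
\item When $\cI_\tau$ has codimension one, the generic equations beyond the orders
of $R$ impose no condition on a generic zero of $R$. Hence $R$ divides the
specialization even before the coefficients of those equations are specialized.
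\end{enumerate}
These arguments do not decide when $\Xi(D)$ is nonzero, nor whether $R$ can be
written as a quotient of two determinants. Both questions are raised in \cite{R}.

\end{document}
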